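# Zero patterns in random puncturings of MDS codes

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

Let $G$ be a generator matrix of an MDS code of dimension $k\ge 3$ and length $N$ over a field $F$, so that any $k$ columns of $G$ are independent. Choose $n$ of the columns. One may ask whether row operations can produce zeros in prescribed positions $S_1,\dots,S_k\subset[n]$ of the $k$ rows. It is necessary that

$$\Big|\bigcap_{i\in I}S_i\Big|\le k-|I|\qquad\text{for all non-empty }I\subset[k].\tag{H}$$

A pattern satisfying (H) is called *generic*.

The GM-MDS theorem says that (H) suffices for a Reed–Solomon code with general evaluation points. It was conjectured in [DSY] and proved in [L] and [YH]. Brakensiek, Dhar and Gopi [BDG] extended it to general points of any irreducible non-degenerate variety. They also proposed the *Ultimate GM-MDS conjecture*: for fixed $k$ and $n$, random columns of an arbitrary MDS code attain a given generic pattern with probability tending to $1$ as $N\to\infty$. The rank-metric analogue, formulated in [GXYZ], has been proved in [R] for base fields with at least $k$ elements. It is observed there that the method does not extend to MDS codes.

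We do not prove the conjecture for every pattern. We prove it for several families of patterns of unbounded order, and we prove it for all patterns with a positive constant in place of $1-o(1)$. Nothing is assumed about the code beyond the MDS property.

**Theorem 1.** *In each of the following cases, $n$ random distinct columns of any $[N,k]$ MDS code attain the generic pattern $(S_1,\dots,S_k)$ with probability $1-O_k(N^{-1/k})$.*

- *(a) Every column has at most two prescribed zeros. Here $\operatorname{char}F$ is $0$ or at least $k$; it is arbitrary if the pattern is connected.*
- *(b) Any two of the $S_i$ share at most one element, and every column has at most $\sqrt{k/2-1}$ prescribed zeros.*
- *(c) We have $n\ge1000\,k^{3/2}$ and $|S_i|=k-1$ for all $i$, and the pattern is outside an exceptional set. The proportion of exceptional patterns tends to $0$ as $k\to\infty$.*

*In (b) and (c), $\operatorname{char}F$ is $0$ or exceeds a bound depending on $k$, or else $F$ is any prime field.*

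**Theorem 2.** *Let $F$ be any field, and let $N$ be large in terms of $k$ and $n$. Then $n$ random distinct columns of any $[N,k]$ MDS code attain all generic patterns on $[n]$ with probability at least $c(k,n)>0$. Moreover, some $\lfloor c(k)N^{1/k^3}\rfloor$ columns attain all generic patterns.*

By [BGM], the last statement means that every long MDS code has a puncturing of polynomial length which is MDS of all higher orders.

In §3 we show that the conjecture is equivalent to a version of the theorem of [BDG] in which each column moves on its own variety. The proofs in [L] and [YH] make evaluation points collide, and points on different varieties need not be able to collide. We therefore take a counterexample whose varieties are as large as possible, and study the pencils of hyperplanes that the other columns cut on one of them. In §4 and §5 this forces the varieties to coincide. Dense patterns, such as those with $n=2k$ and about $k/2$ zeros in each column, remain open.

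## §2. Generalities

**(2.1) Notations.** Throughout, $K$ is an algebraically closed field, $V=K^k$, and $\mathbb P$ is the space of lines in $V$. Varieties are closed and irreducible. A variety is *non-degenerate* if it lies in no hyperplane. Generic points of different varieties are always taken independent of one another.

A finite set of points of a variety of positive dimension lies on an irreducible curve in it. In particular, a non-degenerate variety contains a non-degenerate curve through any given point.

For a pattern $\mathcal S=(S_1,\dots,S_k)$, put $I_j=\{i:j\in S_i\}$ and $d_j=|I_j|$. Join two rows when their sets meet. The pattern is *connected* if the resulting graph is connected.

**(2.2) The determinant of a pattern.** Points $p_1,\dots,p_n$ *attain* $\mathcal S$ if there is a basis $h_1,\dots,h_k$ of linear forms with $h_i(p_j)=0$ for $j\in S_i$.

A generic pattern is *complete* if $|S_i|=k-1$ for all $i$. Any generic pattern can be completed by adding new columns, each lying in a single $S_i$. After unused columns are discarded, fewer than $k^2$ remain. Completion preserves the hypotheses of Theorem 1 (a) and (b). If we draw the new columns from the code as well, then attaining the completed pattern implies attaining the original one.

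For a complete pattern, let $h_i\in V^*$ be the exterior product of the $p_j$ with $j\in S_i$, and put
$$D(p_1,\dots,p_n)=\det(h_1,\dots,h_k).$$
This form has degree $d_j<k$ in $p_j$. If $D\neq0$, the points attain $\mathcal S$ over their field of definition. The converse holds for distinct columns of an MDS code.

We call $\mathcal S$ *robust over $K$* if $D$ does not vanish identically on any product $X_1\times\dots\times X_n$ of non-degenerate varieties in $\mathbb P$.

**(2.3) Two known results.** We use the following theorems. Both hold in every characteristic.

**Theorem** ([BDG]). *If $\mathcal S$ is complete and $X\subset\mathbb P$ is non-degenerate, then $D$ does not vanish identically on $X^n$.*

**Theorem** ([L]). *Let $S_1,\dots,S_r$, with $1\le r\le k$, be rows of a complete pattern, and let $a,t_1,\dots,t_n$ be indeterminates. Then the polynomials*
$$\prod_{j\in S_i}(z-t_j)\quad(1\le i\le r),\qquad z^e(z-a)^r\quad(0\le e<k-r)$$
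*are linearly independent over $K(a,t_1,\dots,t_n)$.*

The second statement is a case of Lovett's general theorem, in which one of the roots may have multiplicities.

**(2.4) Quadrics.** The next lemma is Castelnuovo's. We include a proof valid in all characteristics.

**Lemma.** *A non-degenerate variety $Y\subset\mathbb P^m$, $m\ge1$, lies on at most $\binom m2$ independent quadrics. If equality holds, $Y$ is a rational normal curve.*

*Proof.* A rational normal curve is cut out by its quadrics. Hence, by (2.1), we may assume that $Y$ is a curve. Let $U\subset K(Y)$ be the space of linear forms divided by a fixed one. Choose a basis $e_0,\dots,e_m$ of $U$ with increasing orders at a smooth point, and let $\Sigma$ be the set of these orders. Then $\dim U^2\ge|\Sigma+\Sigma|\ge2m+1$, which gives the bound.

If equality holds, $\Sigma$ is an arithmetic progression and $\Sigma+\Sigma$ is the set of all orders in $U^2$. For $i\le m-2$, the product $e_ie_m$ is then a combination of $e_{i+1}e_{m-1}$ and the $e_ae_m$ with $a>i$. Put $\tau=e_{m-1}/e_m$. By descending induction, $e_i/e_m$ is a polynomial in $\tau$ of degree at most $m-i$. Thus $U=e_m\langle1,\tau,\dots,\tau^m\rangle$. ∎

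## §3. A general reduction

Regard the columns of the code as a set $\Gamma$ of $N$ points of $\mathbb P$, with $K=\overline F$. Say that a finite subset $T$ of a variety $X$ is *$\varepsilon$-spread in $X$* if every form of degree at most $k$ that is non-zero on $X$ vanishes on at most $\varepsilon|T|$ points of $T$.

**(3.1) Proposition.** *Let $0<\varepsilon<1$ and $\gamma=\varepsilon^kk^{-k^2}$, and suppose that $\gamma N\ge k$. There is a partition $\Gamma=\Gamma_0\sqcup\Gamma_1\sqcup\dots\sqcup\Gamma_m$ with $|\Gamma_0|\le\varepsilon N$ such that, for $a\ge1$, the set $\Gamma_a$ has at least $\gamma N$ points and is $\varepsilon$-spread in a non-degenerate variety of degree at most $k^k$.*

*Proof.* Suppose that the set $T$ of points not yet assigned has more than $\varepsilon N$ elements. Start with $X=\mathbb P$. If $T$ is not $\varepsilon$-spread in $X$, cut $X$ by an offending form. Replace $X$ by the component containing the most points of $T$, and $T$ by those points.

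By Bézout's theorem, the $i$-th cut has at most $k^i$ components, each of degree at most $k^i$. It therefore retains a fraction at least $\varepsilon k^{-i}$ of the points. There are at most $k-1$ cuts, so we stop with at least $\gamma N\ge k$ points. By the MDS property, the final $X$ is non-degenerate. Remove these points and repeat. ∎

**(3.2) Lemma.** *Let $T_j$ be $\varepsilon$-spread in $X_j$ for $1\le j\le s$. Let $P$ be a multihomogeneous form, of degree at most $k$ in each point, which is non-zero on $\prod X_j$. Then $P$ vanishes on a fraction at most $s\varepsilon$ of $\prod T_j$.*

*Proof.* This is the Schwartz–Zippel argument. Choose $x_j\in X_j$ for $j\ge 2$ so that $P(\cdot,x_2,\dots,x_s)$ is non-zero on $X_1$. For all but $\varepsilon|T_1|$ points $p_1\in T_1$, the form $P(p_1,\cdot)$ is then non-zero on $\prod_{j\ge2}X_j$. Now use induction. ∎

**(3.3) Proof of Theorem 2.** There are at most $(n+1)^{k(k-1)}$ generic patterns on $[n]$. Put $b=k^2(n+1)^{k(k-1)}$, and apply (3.1) with $\varepsilon=1/(2b)$.

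Draw $p_1,\dots,p_n$ independently from $\Gamma_1$, and do the same for the extra columns that complete each pattern. By (2.3) and (3.2), all the determinants are non-zero with probability at least $1/2$. In that event the $p_j$ attain every generic pattern. They are also distinct, since any two indices lie in a common row of some generic pattern.

Hence there are at least $(\gamma N)^n/2$ good ordered $n$-tuples, and we may take $c(k,n)=\gamma^n/2$. The only requirement was $N\ge k^{k^2+1}(2b)^k$. This holds for $1\le n\le c(k)N^{1/k^3}$ if $c(k)$ is small enough. ∎

**(3.4) Proposition.** *Let $\mathcal S$ be complete.*

- *(i) If $\mathcal S$ is robust over $\overline F$, random distinct columns of an $[N,k]$ MDS code over $F$ fail to attain it with probability $O_k(N^{-1/k})$.*
- *(ii) If $\mathcal S$ is robust in characteristic $0$, the same bound holds in characteristic $p>p_0(k)$, and over all prime fields.*
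- *(iii) If $\mathcal S$ is not robust over $K$, the conjecture fails for $\mathcal S$ over $K$.*

*Proof.* (i) We may assume that $n<k^2$ and that $N$ is large. Apply (3.1) with $\varepsilon=(k^{k^2+1}/N)^{1/k}$, and draw the columns independently. Except with probability $n\varepsilon$, they all avoid $\Gamma_0$. Condition on the parts in which they fall. By robustness and (3.2), $D$ then vanishes with probability at most $n\varepsilon$. Requiring the columns to be distinct changes the probability by at most $n^2/N$.

(ii) Only varieties of degree at most $k^k$ were used in (i). The $n$-tuples of non-degenerate varieties of such degree on whose product $D$ vanishes are parameterized by a constructible subset of a scheme of finite type over $\mathbb Z$. This set is empty in characteristic $0$, hence in all but finitely many characteristics. For given $k$ there are finitely many complete patterns, up to relabelling and unused columns. Finally, an MDS code over $\mathbb F_p$ has $N\le p+k-1$, so the remaining prime fields only affect the implied constant.

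(iii) Suppose that $D$ vanishes on $\prod X_j$. Choose $M$ points on each $X_j$, one at a time, avoiding all hyperplanes spanned by earlier points. The result is an MDS code of length $nM$. For every $M$, the failure probability is at least $n^{-n}$. ∎

**(3.5) Maximal counterexamples.** Suppose that a complete pattern is not robust. Choose non-degenerate varieties $X_j$ such that $D$ vanishes on $\prod X_j$ and $\sum\dim X_j$ is as large as possible. We call $(X_j)$ a *maximal counterexample*.

Fix $j$ with $X_j\ne\mathbb P$, and take the other $p_l$ generic on $X_l$. Write $Q(p)$ for $D$ as a function of $p=p_j$. By maximality, $Q$ is non-zero. It vanishes on $X_j$, so $d_j\ge2$.

For $i\in I_j$, the points $p_l$ with $l\in S_i\smallsetminus\{j\}$ are independent. Let $u_i,w_i$ be a basis of the pencil of forms vanishing at them, chosen over the field that they generate. Up to a scalar,
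$$h_i(p)=u_i(p)w_i-w_i(p)u_i.$$
The forms $h_i$ with $i\notin I_j$ are independent, since $Q\ne0$. Their common kernel $L$ has dimension $d_j$. Consequently, up to a scalar,

$$Q(p)=\Phi\big((u_i(p),w_i(p))_{i\in I_j}\big),\qquad
\Phi\big((\xi_i,\eta_i)_{i\in I_j}\big)=\det\big(\xi_i\,w_i|_L-\eta_i\,u_i|_L\big)_{i\in I_j}.\tag{$*$}$$

The multilinear form $\Phi$ is non-zero. It gives a relation among the rational functions $\varphi_i=u_i/w_i$ on $X_j$. These functions are non-constant because $X_j$ is non-degenerate.

The coefficients of $\Phi$ are maximal minors of a $d_j\times2d_j$ matrix. Their ratios therefore generate an extension of $K$ of transcendence degree at most $\dim\operatorname{Gr}(d_j,2d_j)=d_j^2$.

## §4. The case of two zeros in a column

Throughout this section, $\mathcal S$ is complete and $d_j\le2$ for all $j$. We show that the only proper varieties in a maximal counterexample are rational normal curves, and then exclude these.

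**(4.1) Lemma.** *Let $Y,Y',Z\subset\mathbb P^m$ be non-degenerate, with $m\ge3$. Suppose that projection from a generic point of $Z$ maps $Y$ and $Y'$ onto the same rational normal curve. Then $Y=Y'=Z$, and this variety is a rational normal curve.*

*Proof.* Let $\mathcal Q$ be the space of quadrics containing $Y\cup Y'$. Take two generic points $z_1,z_2$ of $Z$. Let $\mathcal Q_i\subset\mathcal Q$ consist of the quadrics pulled back by projection from $z_i$. Then $\dim\mathcal Q_i=\binom{m-1}2$. Applying (2.4) to the projection of $Y$ from both points gives $\dim(\mathcal Q_1\cap\mathcal Q_2)\le\binom{m-2}2$. Hence
$$\dim(\mathcal Q_1+\mathcal Q_2)\ge\binom m2-1.$$

The polar form of every member of $\mathcal Q_1+\mathcal Q_2$ vanishes at $(z_1,z_2)$. On the other hand, take a non-zero member of $\mathcal Q$ defined over the ground field. It is not the square of a linear form, so its polar form is non-zero, also in characteristic $2$. As $Z$ is non-degenerate, that polar form does not vanish at $(z_1,z_2)$. Thus $\dim\mathcal Q\ge\binom m2$.

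By (2.4), $Y$ is a rational normal curve. It is cut out by $\mathcal Q$, so $Y'=Y$. The projection of $Y$ from a point outside $Y$ has degree dividing $m$, and so cannot have degree $m-1$. Hence $Z=Y$. ∎

**(4.2) Proposition.** *Let $(X_j)$ be a maximal counterexample, and suppose that $X_j\neq\mathbb P$. Then $X_j$ is a rational normal curve, and $X_l=X_j$ for every $l$ sharing a row with $j$.*

*Proof.* Write $I_j=\{a,b\}$. The bilinear form $\Phi$ of $(*)$ has rank $2$, since otherwise $Q$ would be a product of linear forms. After changing the basis $u_a,w_a$, we have $\varphi_a=\varphi_b$ on $X_j$. Call this function $\varphi$.

By (H) there is an $l\in S_a\smallsetminus S_b$. Let $K_0$ be the algebraic closure of the field generated by all the points other than $p_j$ and $p_l$. Then $\varphi=\varphi_b$ is defined over $K_0$. Let $E$ be the $3$-dimensional space of forms over $K_0$ vanishing at the points indexed by $S_a\smallsetminus\{j,l\}$. Identify linear forms with their restrictions to $X_j$, and put
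$$W=\{w\in E:\varphi w\in E\}.$$
After extension of scalars, $W$ contains $w_a$.

If $\dim W=1$, then $p_l$ lies on a hyperplane defined over $K_0$, which is impossible. If $\dim W=3$, multiplication by $\varphi$ has an eigenvector, so $\varphi$ is constant, which is also impossible. Thus $\dim W=2$ and $W\cap\varphi W\neq0$. It follows that $E$ has a basis
$$y_0,\qquad y_1=\varphi y_0,\qquad y_2=\varphi^2y_0,$$
with $W=\langle y_0,y_1\rangle$.

The projection defined by $E$ maps $X_j$ onto the conic $y_0y_2=y_1^2$. Moreover, $w_a=\alpha y_0+\beta y_1$ and $u_a=\alpha y_1+\beta y_2$ for some $(\alpha,\beta)\ne(0,0)$. Both forms vanish at $p_l$. Therefore $X_l$ is mapped onto the same conic.

This projection is a composite of $k-3$ projections from generic points of non-degenerate varieties. Undo them one at a time by (4.1). We find that $X_j=X_l$ is a rational normal curve, and that it equals the variety of the first centre. Any element of $S_a\smallsetminus\{j,l\}$ can be taken as the first centre. This proves the assertion for $S_a$, and the case of $S_b$ is symmetric. ∎

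**(4.3) Lemma.** *Assume that $\operatorname{char}K$ is $0$ or at least $k$. Let $S_1,\dots,S_r$ be rows of a complete pattern, and let $G\subset V^*$ be any subspace of codimension $r$. If the columns of these rows are general points of a rational normal curve, then $V^*=\langle h_1,\dots,h_r\rangle\oplus G$.*

*Proof.* Identify $V^*$ with the polynomials in $z$ of degree less than $k$, so that $h_i$ is proportional to $\prod_{j\in S_i}(z-t_j)$. The subspaces $G$ for which the conclusion fails form a closed subset of the Grassmannian, stable under $\mathrm{PGL}_2$.

If this subset is non-empty, Borel's fixed point theorem gives a member stable under all substitutions $z\mapsto\lambda z+\mu$. Such a subspace is spanned by monomials. By our assumption on $K$, it contains $z^{e-1}$ whenever it contains $z^e$ with $e\ge1$. So it consists of the polynomials of degree less than $k-r$. Under $\mathrm{PGL}_2$ it is conjugate to the space of multiples of $(z-a)^r$, for every $a\in K$. This contradicts Lovett's theorem (2.3). ∎

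**(4.4) Proof of Theorem 1 (a).** By (3.4), it suffices to exclude a maximal counterexample. By (4.2), all columns in one connected component of the pattern carry the same variety. That variety is $\mathbb P$ or a rational normal curve. If the pattern is connected, this contradicts (2.3) in any characteristic.

In general, choose a rational normal curve inside the variety of each component. Different components have no column in common, so we may fix their points one component at a time. Suppose that the forms $h_i$ obtained so far are independent, and that the next component has $r$ rows. Enlarge the span of these forms to a subspace $G$ of codimension $r$, and apply (4.3). At the end, all $k$ forms are independent, a contradiction. ∎

## §5. Sparse patterns

In this section $\operatorname{char}K=0$ and $\mathcal S$ is complete. When $d_j>2$, the relation $(*)$ no longer identifies two pencils. It still determines one pencil from the others, up to $d_j^2$ parameters.

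**(5.1) Locked sets.** For $i\in I_j$ put
$$P_{ij}=S_i\smallsetminus\bigcup_{i'\in I_j,\ i'\ne i}S_{i'}.$$
A non-empty set $J\subset[n]$ is *locked* if every $j\in J$ lies in at least two rows $i$ with $|P_{ij}\smallsetminus J|\le d_j^2$.

**Theorem.** *A complete pattern which has no two disjoint locked sets is robust.*

The proof needs a form of the classical trisecant lemma (compare [ACGH, Ch. III, §1]).

**(5.2) Lemma.** *Let $C,C',Z\subset\mathbb P^m$ be non-degenerate curves, with $m\ge3$ and $C\ne C'$. The projections of $C$ and $C'$ from a general point of $Z$ are distinct.*

*Proof.* Suppose not. For general $z\in Z$ and $p\in C$, there is a smooth point $p'\ne p$ of $C'$ with the same image as $p$. The tangent lines at $p$ and $p'$ both lie in the plane over the tangent line of the image, so they meet.

A line meets $Z$ in finitely many points. Hence the pairs $(p,p')$ so obtained are dense in $C\times C'$. Every tangent line of $C$ therefore meets a fixed tangent line $T$ of $C'$. The projection of $C$ from $T$ then has zero differential, so it is constant. Thus $C$ is a plane curve, a contradiction. ∎

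**(5.3) Proof of Theorem (5.1).** Let $(X_l)$ be a maximal counterexample, and let $X\neq\mathbb P$ be one of its varieties. We claim that $J=\{l:X_l=X\}$ is locked.

Granting this, at most one proper variety occurs among the $X_l$. All the $X_l$ then contain a common non-degenerate variety, contrary to (2.3).

To prove the claim, fix $j\in J$. By maximality, $D$ is non-zero at some tuple whose $l$-th entry lies in $X_l$ for every $l\ne j$. Choose non-degenerate curves $C_l\subset X_l$ through these entries, and a non-degenerate curve $C\subset X$. We can arrange that $C_l\ne C$ for all $l\notin J$. Indeed, if $X_l$ and $X$ are both curves, they are distinct, and otherwise one of them offers infinitely many choices.

Take $p_l$ generic on $C_l$ for $l\ne j$. Then $Q$ is non-zero and vanishes on $C$, so the discussion of $(*)$ applies.

Order $I_j$, and substitute the pairs $(u_i,w_i)$, restricted to $C$, into $\Phi$ one after another. Let $i$ be the first index at which the result is the zero form in the remaining variables. It is not the first index of $I_j$, because each $\varphi_i$ is non-constant. Put $M=P_{ij}\smallsetminus J$. Let $K_1$ be the algebraic closure of the field generated over $K$ by the ratios of the coefficients of $\Phi$ and by the $p_l$ with $l\notin M\cup\{j\}$.

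Some coefficient of the partially substituted form gives a non-trivial relation $Au_i+Bw_i=0$ on $C$. Here $A$ and $B$ involve only $\Phi$ and the earlier pencils, and those pencils do not involve the points indexed by $M$. Hence $\varphi_i\in K_1(C)$.

We now show that $p_l$ is defined over $K_1$ for every $l\in M$. Obtain the pencil $\langle u_i,w_i\rangle$ by projecting from the points indexed by $S_i\smallsetminus\{j\}$ one at a time, taking those in $M$ last. By (5.2), when we project from $p_l$ with $l\in M$, the current images of $C_l$ and $C$ are distinct. The centre is generic on the first of these, so it is not on the second. This projection therefore creates no base point on the normalization $\widetilde C$ of $C$.

It follows that the base divisor of the pencil on $\widetilde C$ is defined over $K_1$. The divisor of $u_i$ is this base divisor plus the divisor of zeros of $\varphi_i$, so it too is defined over $K_1$. As $C$ is non-degenerate, the same holds for the hyperplane $u_i=0$. This hyperplane meets $C_l$ in finitely many points, and $p_l$ is one of them.

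The $p_l$ with $l\in M$ have transcendence degree $|M|$ over the field of the other points. By (3.5), we conclude that $|M|\le d_j^2$. Repeating the argument with $i$ placed first gives a second such row. So $J$ is locked. ∎

**(5.4) Proof of Theorem 1 (b).** Complete the pattern. If it has no column with $d_j\geq 2$, it has no locked set, and we are done by (5.1) and (3.4). Otherwise put $c=\max d_j$, so that $2c^2\le k-2$. We have $P_{ij}=S_i\smallsetminus\{j\}$ whenever $d_j\ge2$.

For a locked set $J$, let $R(J)$ be the set of rows with $|S_i\smallsetminus J|\le c^2$. It is non-empty. A row of $R(J)$ contains at least $k-1-c^2$ elements of $J$. Each of these lies in a second row of $R(J)$, and these second rows are distinct. Thus
$$|R(J)|\ge k-c^2>k/2.$$
If $J$ and $J'$ were disjoint locked sets, $R(J)$ and $R(J')$ would share a row. This would give $k-1\le2c^2$, which is false. Now apply (5.1) and (3.4). ∎

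**(5.5) Proof of Theorem 1 (c).** Choose the $S_i$ independently and uniformly among the $(k-1)$-subsets of $[n]$. We show that, with probability tending to $1$ as $k\to\infty$, the pattern is generic and has no two disjoint locked sets. Put
$$c=\lfloor\sqrt k/20\rfloor,\qquad r=\lceil n/(20k)\rceil,\qquad m=r(k-1),\qquad S_R=\bigcup_{i\in R}S_i .$$
Each of the following holds with probability tending to $1$, uniformly in $n\ge1000k^{3/2}$.

- (i) All $d_j$, and all $|S_i\cap S_{i'}|$ with $i\ne i'$, are at most $c$.
- (ii) If $|R|\le r$, then $|S_R|\ge0.9\,|R|(k-1)$.
- (iii) If $R$ and $R'$ are disjoint sets of $r$ rows, then $|S_R\cap S_{R'}|\ge m/50$.

The probability that (i) fails is at most $(n+k^2)(ek^2/(cn))^c$. This bound decreases with $n$, and it tends to $0$ at $n=1000k^{3/2}$.

For (ii), draw the elements of the rows of $R$ one by one. Each repeats an earlier column with conditional probability at most $rk/(n-k)\le1/15$. By Chernoff's bound, more than a tenth of them are repeats with probability at most $e^{-\alpha|R|k}$, for an absolute constant $\alpha>0$. There are at most $k^s$ sets $R$ of size $s$, so a union bound applies.

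For (iii), fix the rows of $R$, with $|S_R|\ge0.9m$, and draw the $m$ elements of the rows of $R'$. As long as fewer than $m/50$ columns of $S_R$ have been hit, each draw hits a new one with probability at least $0.88\,m/n\ge1/25$. The failure probability is thus at most $e^{-\alpha'm}$ for an absolute constant $\alpha'>0$. There are at most $k^{2r}$ pairs $(R,R')$.

Assume (i)–(iii). By (i), the pattern is generic and $|S_i\smallsetminus P_{ij}|\le c^2$. For a locked set $J$, now let $R(J)$ be the set of rows with $|S_i\smallsetminus J|\le k/200$. Since $2c^2\le k/200$, every element of $J$ lies in two rows of $R(J)$. Hence
$$|S_{R(J)}|\le|R(J)|\Big(\frac{k-1}2+\frac k{200}\Big),$$
and (ii) forces $|R(J)|>r$.

If $J$ and $J'$ are disjoint locked sets, then $R(J)$ and $R(J')$ are disjoint. Choose sets $R\subset R(J)$ and $R'\subset R(J')$ of $r$ rows each. Every element of $S_R\cap S_{R'}$ lies in $S_R\smallsetminus J$ or in $S_{R'}\smallsetminus J'$. So this intersection has at most $rk/100<m/50$ elements, contrary to (iii). The result follows from (5.1) and (3.4). ∎
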